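\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\K{\mathbb{K}}
\def\E{\mathbb{E}}
\def\ep{\epsilon}

\begin{document}

\title[Degree and multiplier in s.o.s. approximation]
{The trade-off between degree and multiplier in s.o.s. approximation on a real algebraic set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14P10, 13J30, 41A17, 90C22, 90C23}
\keywords{Sums of squares; real algebraic sets; degree bounds; semidefinite relaxations}

\begin{abstract}
Let $f$ be a polynomial, nonnegative on a real algebraic set $V=\{g_1=\dots=g_m=0\}$. Lasserre proved that
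$f+\ep\sum_{k\le r}\sum_i x_i^{2k}/k!+\lambda\sum_jg_j^2$
is a sum of squares for every $\ep>0$, once $r$ and $\lambda$ are large enough. We determine how large. With no assumption on $V$, it suffices that
\[
\lambda\ge\ep^{-C}\quad\text{and}\quad \min\{r,\sqrt r\,\log\lambda\}\ge C\ep^{-1}\log^2(1/\ep).
\]
For an explicit example these conditions are also necessary, up to the value of $C$. Thus a multiplier of polynomial size costs degree $\ep^{-2}\log^2(1/\ep)$, and the least degree, $\ep^{-1}\log^2(1/\ep)$, costs an exponentially large multiplier. The sufficient condition follows from a bound that is uniform in $f$ and $V$, and sharp up to constants in the whole range of the parameters.
\end{abstract}

\maketitle

\section{Introduction}

Given $g_1,\dots,g_m\in\R[x]=\R[x_1,\dots,x_n]$, let $V\subset\R^n$ be the set of their common real zeros, and put
\[
G:=\sum_{j=1}^mg_j^2,\qquad \theta_r:=\sum_{k=0}^r\sum_{i=1}^n\frac{x_i^{2k}}{k!}.
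\]
Lasserre \cite[Theorem 4.1]{las} proved that if $f\in\R[x]$ is nonnegative on $V$ and $\ep>0$, then
\begin{equation}\label{cert}
f+\ep\,\theta_r+\lambda\,G\quad\text{is a sum of squares (s.o.s.)}
\end{equation}
for all large $r$ and $\lambda$. (He allows one multiplier for each equation, but all of them may be replaced by the largest.) The set $V$ may be singular and unbounded, and the equations enter only through a \emph{scalar}. The proof, by duality and compactness, bounds neither $r$ nor $\lambda$. Our purpose is to find the pairs $(r,\lambda)$ for which \eqref{cert} holds.

Bounds are known in two neighbouring situations. The first has no equations. For $V=\R^n$, the statement \eqref{cert} is the theorem of \cite{las0}. Lasserre and Netzer \cite{ln} proved a variant on the cube, with a degree that is uniform in $f$ but not estimated. Klep, Magron and Sch\"otz \cite{kms} obtained $r=O(\ep^{-1/(1-t)})$ on $\R^n$ for the larger perturbations with weights $(k!)^{-t}$, $t<1$.

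The second is that of a fixed \emph{compact} set, with \emph{polynomial} multipliers. There, after early work of Stengle \cite{stengle}, the optimal degrees have recently been found. Blomenhofer et al.\ \cite{blom} announce, with formal proofs, the orders $\ep^{-1/2}\log(1/\ep)$ for Schm\"udgen's representation, $\ep^{-1/2}\log^2(1/\ep)$ for Putinar's, and $\ep^{-1/4}$ on the cube. Zhao and Gan \cite{zg} obtain the same order for Putinar's representation, and the corresponding results on the torus, with and without equations. These theorems place no restriction on the size of the multipliers. We know of no earlier bound for the pair $(r,\lambda)$ in \eqref{cert}.

\medskip
{\bf Contribution.} For every $V$ and every $f$ nonnegative on $V$, we show that \eqref{cert} holds as soon as
\begin{equation}\label{region}
\lambda\ge\ep^{-C}\qquad\text{and}\qquad\min\{r,\ \sqrt r\,\log\lambda\}\ \ge\ C\,\ep^{-1}\log^2(1/\ep),
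\end{equation}
with $C$ independent of $\ep\in(0,1/2]$. For one explicit pair $(f,V)$, conditions of the same form are necessary. So, in the worst case, $r$ and $\lambda$ cannot both be small. The two ends of the trade-off are
\[
\begin{array}{ll}
r\asymp\ep^{-2}\log^2(1/\ep),&\quad\log\lambda\asymp\log(1/\ep);\\[2pt]
r\asymp\ep^{-1}\log^2(1/\ep),&\quad\log\lambda\asymp\ep^{-1/2}\log(1/\ep).
\end{array}
\]

We derive \eqref{region} from a result that is uniform in the data. Bound the dimension, the degrees and the coefficients, and suppose that $f+\mu G\ge0$ on $\R^n$, with $\mu\ge1$. For $\lambda\ge\mu$ put
\begin{equation}\label{Phi}
\Lambda:=\log(\lambda/\mu),\qquad
\Phi:=\min\bigl\{\Lambda,\ (\ep r)^{1/2},\ (\ep\Lambda)^{1/2}r^{1/4}\bigr\}.
\end{equation}
Then \eqref{cert} holds if $\mu\le c\,\ep r^2e^{c\Phi}$, and it can fail if $\mu\ge C\ep r^2e^{C\Phi}$. No relation between $\ep$, $r$, $\mu$ and $\lambda\ge\mu$ is assumed. The constants are not made explicit; in particular we do not estimate their growth with the dimension.

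\medskip
{\bf Methodology.} We first represent polynomials as sums of squares of entire functions of exponential type about $\sqrt r$. The term $\ep\theta_r$ then pays for truncating their Taylor series. The proof has three parts.

1. We construct certificates with an exponentially large multiplier, by removing the denominator from a Krivine--Stengle identity with Chebyshev polynomials. This use of Chebyshev polynomials goes back to an example in \cite{stengle}. It is carried out for compact sets in \cite{zg}, where analytic squares are also truncated. To get a sharp uniform bound, we use a different identity near each point of a lattice, and glue these identities together.

2. We apply the first part to rescaled copies of the data, and glue again. A finer scale makes the multiplier smaller and the degree larger, which produces the trade-off. The range $\mu\le c\,\ep r^2$ is treated separately. It is a noncompact counterpart of the $\ep^{-1/4}$ bounds in \cite{blom,zg}, and has the exponent of the Fefferman--Phong inequality \cite{fp}.

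3. For the lower bounds we restrict a certificate to a curve with nearly real complex points, and compare its size there with its size on the real points, in the spirit of \cite{stengle}. We also use the linear form of Grigoriev \cite{grig} and Laurent \cite{laurent}.

Notation is fixed in \S\ref{notation}, and \S\ref{prelim} presents the tools. The results are in \S\ref{main} and the longer proofs in \S\ref{proofs}. The Appendix lists the classical facts (F1)--(F5) that we use, and proves four auxiliary lemmas.

\section{Notation and definitions}\label{notation}

We write $|\cdot|$ for the Euclidean norm, $\|p\|_1$ for the sum of the absolute values of the coefficients of $p$, and
\[
g:=(g_1,\dots,g_m),\qquad G=|g|^2,\qquad w(x):=1+|x|^2 .
\]
The pair $(f,g)$ has \emph{size at most} $d$, an integer, if $n$, $m$, and the degrees and $\|\cdot\|_1$-norms of $f,g_1,\dots,g_m$ are all at most $d$. Unless stated otherwise, $C$, $c$ and the integer $N$ are positive constants that depend only on $d$ and may change from line to line. A polynomial is \emph{bounded} if its degree and its norm are at most such a constant.

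We write $p\preceq q$ if $q-p$ is s.o.s. Inequalities between s.o.s. polynomials may be multiplied. A monomial of degree $j$ satisfies
$\pm2x^\alpha\preceq|x|^{2\lfloor j/2\rfloor}+|x|^{2\lceil j/2\rceil}$. Hence
\begin{equation}\label{dom}
\pm p\preceq\|p\|_1w^N\qquad\text{if }\deg p\le2N .
\end{equation}
Next,
$n\sum_ix_i^{2j}-|x|^2\sum_ix_i^{2j-2}=\sum_{i<l}(x_i^2-x_l^2)(x_i^{2j-2}-x_l^{2j-2})$
is s.o.s. By induction, $|x|^{2j}\preceq n^jj!\,\theta_r$ for $j\le r$. Therefore
\begin{equation}\label{domtheta}
\pm x^\alpha\preceq(nr)^{(|\alpha|+1)/2}\,\theta_r\quad(|\alpha|\le2r),\qquad
w^N\preceq C\theta_r\quad(r\ge N).
\end{equation}

\begin{definition}
For $\tau\ge0$, let $\Sigma(\tau)$ be the set of functions $\R^n\to\R$ that are pointwise sums of countably many squares $h_i^2$, where each $h_i$ is entire, real on $\R^n$, and satisfies $|h_i(z)|\le C_i(1+|z|)^{C_i}e^{\tau|z|}$ on $\C^n$ for some $C_i$.
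\end{definition}

The cone $\Sigma(\tau)$ contains the s.o.s. polynomials. It is stable under translations and under pointwise convergent sums. Also $\Sigma(\tau)\Sigma(\tau')\subset\Sigma(\tau+\tau')$, and $F(x/\ell)\in\Sigma(\tau/\ell)$ if $F\in\Sigma(\tau)$ and $\ell>0$.

\section{Preliminaries}\label{prelim}

The first lemma glues local certificates.

\begin{lemma}\label{glue}
Let $k\ge1$. There are $\psi_a\in\Sigma(k)$, $a\in k^{-1}\Z^n$, such that for every $N$,
\begin{equation}\label{unity}
\sum_a\psi_a(x)=1,\qquad\sum_a\psi_a(x)\,w(k(x-a))^N=C_{n,N},
\end{equation}
with $C_{n,N}$ independent of $x$ and $k$. Consequently, if $\ep>0$ and
$F+\ep\,w(a)^Nw(k(x-a))^N\in\Sigma(\tau)$ for every $a$, then $F+2^NC_{n,2N}\,\ep\,w^N\in\Sigma(\tau+k)$.
\end{lemma}

\begin{proof}
Take a real Schwartz function $\phi$ with $\int\phi^2=1$, whose Fourier transform is supported in the unit ball. Put $\psi_a(x):=\phi(k(x-a))^2$. For a polynomial $q$, the Fourier transform of $\phi^2q$ vanishes on $2\pi\Z^n\setminus\{0\}$. Poisson's formula gives $\sum_{\nu\in\Z^n}(\phi^2q)(y-\nu)=\int\phi^2q$, which proves \eqref{unity}. For the last claim, use $w(a)\preceq2w(x)w(k(x-a))$, multiply by $\psi_a$, and sum.
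\end{proof}

The second lemma returns from entire functions to polynomials.

\begin{lemma}\label{trunc}
Let $\tau\ge1$, and let $P\in\Sigma(\tau)$ be a polynomial of degree at most $2N$. Then $P+e^{-r}\|P\|_1\theta_r$ is s.o.s. for all $r\ge C\tau^2$, where $C$ depends only on $n$ and $N$.
\end{lemma}

\begin{proof}
Assume $\|P\|_1=1$, and write $P=\sum h_i^2$. Let $h=\sum c_ih_i$ be a finite sum, with $c_i\in\C$ and $\sum|c_i|^2\le1$. Then $|h(x)|\le\prod_l(1+x_l^2)^{N/2}$ on $\R^n$. Apply (F4) to one variable at a time, dividing by $(z_l\pm\mathrm i)^N$ in the upper and lower half-planes. This gives
\[
|h(z)|\le e^{\sigma\|z\|_\infty},\qquad\sigma:=n(N+\tau).
\]
Let $H_\alpha$ be the sequence formed by the coefficients of $x^\alpha$ in the $h_i$. By Cauchy's inequalities, $\|H_\alpha\|_{\ell^2}\le e^{\sigma R}R^{-|\alpha|}$ for every $R>0$. So $P=\|\sum_\alpha H_\alpha x^\alpha\|^2$, with absolute convergence.

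The polynomial $q:=\|\sum_{|\alpha|\le r}H_\alpha x^\alpha\|^2$ is s.o.s. and agrees with $P$ up to degree $r$. For $r\ge2N$, the difference $q-P$ is therefore a sum of at most $(r+1)^{2n}$ terms $\langle H_\alpha,H_\beta\rangle x^{\alpha+\beta}$ with $r<|\alpha+\beta|\le2r$. Take $R=r/\sigma$ and use \eqref{domtheta}. For $r\ge n\sigma^2$ we get
\[
q-P\preceq(r+1)^{2n}\sqrt{nr}\,e^{2r}\bigl(\sigma\sqrt{n/r}\bigr)^r\,\theta_r .
\]
The coefficient of $\theta_r$ is at most $e^{-r}$ when $r\ge C\tau^2$.
\end{proof}

The next two propositions construct the certificates. The first one has an exponentially large multiplier.

\begin{prop}\label{large}
Let $(f,g)$ have size at most $d$, let $0<\ep\le1$ and $k\ge\ep^{-1/2}$, and suppose that $f+\ep k^4e^{k\sqrt\ep}\,G\ge0$ on $\R^n$. Then
\[
f+C\ep\,w^N+e^{Ck}G\in\Sigma(Ck).
\]
This remains true if the bound on $\|g_j\|_1$ is imposed only on the terms of degree at least $2$.
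\end{prop}

The proof is in \S\ref{prooflarge}. By rescaling we shall deduce the second assertion below, in which the size of the multiplier is governed by a free parameter $j$.

\begin{prop}\label{scale}
Let $(f,g)$ have size at most $d$, and let $f+\mu G\ge0$ on $\R^n$, with $\mu\ge1$. Let $0<\ep\le1$ and $k\ge1$.

{\rm(a)} If $\mu\le\ep k^4$, then $f+C\ep\,w^N+\mu G\in\Sigma(Ck)$.

{\rm(b)} If $1\le j\le k$, $\ j^{-2}\le\eta\le\min\{c,\ep k/j\}$ and $\ep k^4\le\mu\le\ep k^4e^{j\sqrt\eta}$, then
\[
f+C\ep\,w^N+\mu e^{Cj}G\in\Sigma(Ck).
\]
\end{prop}

The proof is in \S\ref{proofscale}.

\section{Main result}\label{main}

We begin with the uniform statement. Recall that $\Phi$ was defined in \eqref{Phi}.

\begin{theorem}\label{uniform}
Let $0<\ep\le1$, let $r\ge1$ be an integer, and let $\lambda\ge\mu\ge1$.

{\rm(a)} For every $d$ there is $c>0$, depending only on $d$, with the following property. If
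\[
\mu\le c\,\ep r^2e^{c\Phi},
\]
then \eqref{cert} holds for every pair $(f,g)$ of size at most $d$ such that $f+\mu G\ge0$ on $\R^n$.

{\rm(b)} There is an absolute constant $C$ with the following property. If $\ep\le1/250$ and
\[
\mu\ge C\ep r^2e^{C\Phi},
\]
then \eqref{cert} fails for some pair $(f,g)$ of size at most $10$ and degree at most $2$, such that $f+\mu G\ge0$ on $\R^n$.
\end{theorem}

The proof is in \S\ref{proofupper} and \S\ref{prooflower}.

Now let $f$ be any polynomial nonnegative on $V$, and let $f_-:=\max\{0,-f\}$. Call a rational number $\kappa>1$ an \emph{error exponent} if $f_-^\kappa/G$ is bounded on every bounded subset of $\R^n\setminus V$. Error exponents always exist, by the {\L}ojasiewicz inequality (F2).

\begin{theorem}\label{fixed}
Let $f$ be nonnegative on $V$, and let $\kappa$ be an error exponent. There is $C=C(f,g,\kappa)$ such that, for $0<\ep\le1/2$, the representation \eqref{cert} holds in each of the following cases:

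{\rm(a)} $\lambda\ge C\ep^{1-\kappa}$ and $r\ge C\ep^{-\kappa/2}$;

{\rm(b)} $\lambda\ge\ep^{-C}$ and $\min\{r,\sqrt r\log\lambda\}\ge C\ep^{-1}\log^2(1/\ep)$.

\noindent
Conversely, there are a set $V\subset\R^{10}$ defined by six equations of degree at most $4$, a quadratic $f$ nonnegative on $V$, and $c>0$, such that for $0<\ep\le c$, \eqref{cert} implies
\begin{equation}\label{necessary}
\lambda\ge c\,\ep^{-3}\qquad\text{and}\qquad\min\{r,\sqrt r\log\lambda\}\ge c\,\ep^{-1}\log^2(1/\ep).
\end{equation}
\end{theorem}

The proof is in \S\ref{prooffixed}.

\begin{remark}
(i) The exponent of the multiplier in Theorem \ref{fixed}(a) is best possible for \emph{each} pair $(f,g)$. Indeed, suppose that \eqref{cert} holds for all small $\ep$, with some $r$ and with $\lambda=O(\ep^{1-\kappa})$. Evaluate it at a point $x$ of a fixed ball where $f(x)<0$, taking for $\ep$ a small multiple of $f_-(x)$. This gives $f_-(x)\le Cf_-(x)^{1-\kappa}G(x)$, so $\kappa$ is an error exponent.

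(ii) Replace $k!$ by $(k!)^t$ in $\theta_r$, where $0\le t<2$. Then $nr$ becomes $nr^t$ in \eqref{domtheta}, and Lemma \ref{trunc} holds for $r^{2-t}\ge C\tau^2$. The same proofs give the sufficient conditions of both theorems, with $r^{2-t}$ in place of $r$ and constants that also depend on $t$.
\end{remark}

\subsection{The case of a semi-algebraic set}
As in \cite{las}, inequalities are handled by slack variables. Applying Theorem \ref{fixed} to the equations $g_j(x)=z_j^2$ gives the following.

\begin{corollary}
Let $f$ be nonnegative on $\K=\{x\in\R^n: g_j(x)\ge0,\ j=1,\dots,m\}$. There is $C=C(f,g)$ such that
\[
f(x)+\ep\,\theta_r(x,z)+\lambda\sum_{j=1}^m\bigl(g_j(x)-z_j^2\bigr)^2
\]
is s.o.s. in $\R[x,z]$ whenever $0<\ep\le1/2$ and \eqref{region} holds.
\end{corollary}

\subsection{Computational implications}
Suppose that $f$ attains its minimum $f^*$ on $V$ at $x^*$, and consider the semidefinite program
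\[
\gamma(\ep,r,\lambda):=\sup\{\gamma\in\R:\ f+\ep\theta_r+\lambda G-\gamma\ \text{ is s.o.s.}\}.
\]
This is the dual relaxation of \cite[\S4.2]{las}, with all multipliers bounded by $\lambda$.

\begin{corollary}
There is $C=C(f,g)$ such that, for all large $r$,
\[
f^*\le\gamma(\ep,r,\lambda)\le f^*+\ep\sum_{i=1}^ne^{(x_i^*)^2}
\]
both for $\ep=C(\log r)^2/r$, $\lambda=e^{\sqrt r}$, and for $\ep=C(\log r)/\sqrt r$, $\lambda=r^C$.
\end{corollary}

\begin{proof}
The first inequality is Theorem \ref{fixed}(b) for $f-f^*$. The second follows by evaluation at $x^*$.
\end{proof}

By \eqref{necessary}, these are in general the smallest orders of $\ep$ that ensure $\gamma\ge f^*$, with unrestricted and with polynomially bounded multipliers respectively.

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{large}}\label{prooflarge}
Put $K:=e^{k\sqrt\ep}$. Then $e\le K\le e^k$ and $1/\ep\le k^2$.

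\medskip
\emph{Step 1: bounded variables.} In the variables $\zeta=(s,t)\in\R^{2n}$, define
\[
\hat f:=\prod_is_i^{2d}\cdot f(t_1/s_1,\dots,t_n/s_n),\qquad
\hat g:=\prod_is_i^{d}\cdot g(t_1/s_1,\dots,t_n/s_n).
\]
These are bounded polynomials. Put $\hat G:=|\hat g|^2$, $U:=1+\hat f/\ep$ and $h:=k^2\hat g$. By hypothesis and continuity,
\[
P:=U+K|h|^2\ge1\quad\text{on }\R^{2n}.
\]
We shall substitute $\zeta=\xi(x)$, the map given by $s_i=(\sin x_i)/x_i$ and $t_i=\sin x_i$. Each component $\xi_l$ is a function of one variable, of exponential type $1$. This function and its difference quotients are bounded by $1$ on $\R$. So (F4) gives $1\pm\xi_l\in\Sigma(1)$ and
\begin{equation}\label{lip}
2|x-a|^2-|\xi(x)-\xi(a)|^2\in\Sigma(1),\qquad a\in\R^n.
\end{equation}
Apply the identity $2(1\pm uv)=(1+u)(1\pm v)+(1-u)(1\mp v)$ inductively to monomials. For every polynomial $R$ of bounded degree, it gives
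\begin{equation}\label{box}
\|R\|_1\pm R(\xi)\in\Sigma(C).
\end{equation}

\medskip
\emph{Step 2: a denominator of controlled size.} Fix $b\in[-1,1]^{2n}$ and put $y=k(\zeta-b)$. Write $(U,h)=A(y)+Q(y)$, where $A$ is the affine part. The terms of degree $i\ge2$ have coefficients at most $Ck^{2-i}$, so $Q$ is bounded.

The map $A$ may be large, and we change coordinates to compensate. Completing the square, we find $\beta\ge1$ and affine coordinates $z$ on $\R^{2n}$ with
\[
w(y)+|A(y)|^2=\beta^2+|z|^2 .
\]
The components of $y$ and $A$ are affine in $z$, and their moduli are at most $(\beta^2+|z|^2)^{1/2}$. So their coefficients are at most $\beta$ in modulus. As a polynomial in $z$, $P$ therefore has norm at most $CK\beta^C$. Lemma \ref{stengle} gives an s.o.s. polynomial $S_b$ of bounded degree with
\[
S_bP\succeq1,\qquad S_b\preceq K^C(\beta^2+|z|^2)^N .
\]
Since $|A|^2\preceq2(U^2+|h|^2)+2|Q|^2$, we obtain, with a larger $N$,
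\begin{equation}\label{Sb}
S_b\preceq K^C\,w(k(\zeta-b))^N\,(1+U^2+|h|^2)^N .
\end{equation}

Now substitute $\zeta=\xi(x)$ everywhere. Write $F\unlhd F'$ if $F'-F\in\Sigma(Ck)$. With $\psi_a$ as in Lemma \ref{glue}, let $S:=\sum_a\psi_aS_{\xi(a)}$. By \eqref{Sb}, \eqref{lip} and \eqref{unity}, the sum converges, and
\[
1\unlhd SP,\qquad 0\unlhd S\unlhd K^C(1+U^2+|h|^2)^N .
\]
The last power equals $(1+U^2)^N+\hat GR$, where $R$ is a polynomial in $\zeta$ of bounded degree and norm at most $e^{Ck}$. By \eqref{box}, $R\unlhd e^{Ck}$, and likewise $S\unlhd e^{Ck}$. Hence
\begin{equation}\label{S}
1\unlhd SU+e^{Ck}\hat G,\qquad 0\unlhd S\unlhd W(U)+e^{Ck}\hat G,
\end{equation}
where $W(u):=K^M(1+u^2)^M$ for some integer $1\le M\le C$.

\medskip
\emph{Step 3: removing the denominator.} Choose $B=C_0/\ep\ge\max\{1,\|U\|_1\}$. By \eqref{box} and (F3),
\begin{equation}\label{calc}
0\unlhd\pi(U)\quad\text{whenever }\pi\in\R[u],\ \deg\pi\le Ck,\ \pi\ge0\text{ on }[-B,B].
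\end{equation}
Let $j=\lceil C_1k\rceil$, with $C_1$ large in terms of $C_0$. With $T_j$ the Chebyshev polynomial, put
\[
D(t):=\frac{1-T_j(1-2t)}{2j^2t},\qquad v(u):=\Bigl(\frac{D(u/B)}{2K}\Bigr)^M .
\]
These are polynomials, and
\[
D(\sin^2\vartheta)=\frac{\sin^2j\vartheta}{j^2\sin^2\vartheta},\qquad
D(-\sinh^2\vartheta)=\frac{\sinh^2j\vartheta}{j^2\sinh^2\vartheta}.
\]
In particular $|v|\le e^{Ck}$ on $[-B,B]$.

For $0\le u\le B$ we have $0\le D(u/B)\le\min\{1,1/u\}$, because $j^2\ge B$. For $-B\le u\le-1$, put $X:=j\sqrt{|u|/B}$. Then $X\ge C_1C_0^{-1/2}\sqrt{|u|}\,\log K$, and so, $C_1$ being large,
\[
D(u/B)\ge X^{-2}\sinh^2(X/2)\ge e^{X/2}\ge4K^2(1+u^2).
\]
Therefore
\begin{equation}\label{v}
v^2W\le1\ \text{ on }[0,B],\qquad v\ge2W\ \text{ on }[-B,-1].
\end{equation}

Let $p:=v^4/W(1)^2$ and $q:=v^2/W(1)^2$. We claim that on $[-B,B]$,
\begin{equation}\label{pq}
up\le q,\qquad Wq\le p+u+2 .
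\end{equation}
The first inequality is clear for $u\le0$. For $u\ge0$ it follows from $uv^2\le u/W\le1$. For the second there are three cases. If $u\ge0$, then $Wq\le1$. If $-1\le u\le0$, then $Wq-p\le W^2/(4W(1)^2)\le1$. If $u\le-1$, then $p-Wq=q(v^2-W)\ge W^2\ge|u|$.

Using \eqref{S}, \eqref{calc}, \eqref{pq} and the bound $p,q\le e^{Ck}$, we now get
\begin{align*}
p(U)&\unlhd SUp(U)+e^{Ck}\hat G\ \unlhd\ Sq(U)+e^{Ck}\hat G\\
&\unlhd W(U)q(U)+e^{Ck}\hat G\ \unlhd\ p(U)+U+2+e^{Ck}\hat G .
\end{align*}
Cancel $p(U)$ and multiply by $\ep\prod_ix_i^{2d}$. This gives
\[
\prod_i\sin^{2d}x_i\cdot\bigl(f+e^{Ck}G\bigr)+3\ep\prod_ix_i^{2d}\in\Sigma(Ck).
\]
The same argument applies to the translates of $(f,g)$ by $a\in\frac{\pi}{d+1}\{0,\dots,d\}^n$, which are bounded and of degree at most $d$. So we may replace $x_i$ by $x_i-a_i$ in the two products. The sum over these $a$ of $\prod_i\sin^{2d}(x_i-a_i)$ is a positive constant. Summing, and using \eqref{dom}, proves the first assertion.

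\medskip
\emph{Step 4: arbitrary affine part.} Let $g=g(0)+Jx+Q(x)$, where only $Q$ is bounded, and put $\mu:=\ep k^4K\ge1/\ep$. Let $Y:=(JJ^T)^{1/2}$. By the singular value decomposition, $JR=Y$ for a matrix $R$ of operator norm at most $1$. Now set
\[
h:=(I+Y)^{-1}g,\qquad\beta:=1+|h(0)|.
\]
Then $|h|^2\preceq G$, and both $h-h(0)$ and $h/\beta$ are bounded.

For $x\in\R^n$ let $x':=x-Rh(x)$. Then $g(x')=h(x)+Q(x')-Q(x)$. If $|h(x)|\le1$, it follows that
\[
|g(x')|+|f(x')-f(x)|\le Cw(x)^d|h(x)|.
\]
As $f(x')\ge-\mu|g(x')|^2$ and $\mu\ge1/\ep$, we get $f\ge-\ep-C\mu w^{2d}|h|^2$ at such points. At all points $f\ge-Cw^d$. Hence
\[
f+\ep+C\mu w^{2d}\min\{1,|h|\}^2\ge0\quad\text{on }\R^n.
\]
Also $\beta\le|h|+Cw^d$, so $\min\{1,|h|\}\le Cw^d|h|/\beta$. Thus $f+\ep+\mu|\tilde g|^2\ge0$ for the bounded map $\tilde g:=Cw^{2d}h/\beta$.

By the first assertion, $f+C\ep w^N+e^{Ck}|\tilde g|^2\in\Sigma(Ck)$. Finally,
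\[
e^{Ck}|\tilde g|^2\preceq\bigl(\ep^{-1}e^{C'k}+\ep w^{8d}\bigr)|h/\beta|^2\preceq e^{C''k}G+C\ep w^{9d},
\]
which completes the proof. \qed

\subsection{Proof of Proposition \ref{scale}}\label{proofscale}
For every $a\in\R^n$, the polynomials $w(a)^{-2d}f(a+\cdot)$ and $w(a)^{-d}g(a+\cdot)$ are bounded, and they satisfy the hypothesis with the same $\mu$. By Lemma \ref{glue}, it therefore suffices to prove both assertions with $w(kx)^N$ in place of $w^N$.

\medskip
(a) Let $F:=f+\mu G$, and let $F_3$ be its part of degree at most $3$. Since $F/\mu$ is bounded, $\pm(F-F_3)\preceq C\mu|x|^4w^d$. We have $F_3+C\mu|x|^4\ge0$ on $\R^n$: for $|x|\le1$ because $F\ge0$, and for $|x|\ge1$ because $|F_3|\le C\mu|x|^3$. By Lemma \ref{cubic}, $F_3+C\mu|x|^4$ is s.o.s. for a larger $C$. So $F+C\mu|x|^4w^d$ is s.o.s. It remains to note that $\mu|x|^4w^d\preceq\ep\,w(kx)^{d+2}$.

\medskip
(b) Put
\[
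\ell:=j/k\le1,\qquad\omega:=\ep/\eta\ge\ell,\qquad B:=\max\{1,|f(0)|/\omega\},\qquad\ell':=\ell B^{1/4},
\]
and rescale the data:
\[
\tilde f(z):=\frac{f(\ell'z)}{\omega B},\qquad\tilde g(z):=\frac{g(\ell'z)}{\ell'^{\,2}} .
\]
Since $B\le C/\ell$, we have $\ell'\le C$. Also $\ell'\le\omega B$. Hence $\tilde f$ is bounded, and so is the part of $\tilde g$ of degree at least $2$. Moreover $\tilde f+\tilde\mu|\tilde g|^2\ge0$, where
\[
\tilde\mu:=\frac{\mu\ell^4}{\omega}=\eta j^4\,\frac{\mu}{\ep k^4}\in\bigl[1,\ \eta j^4e^{j\sqrt\eta}\bigr].
\]
Apply Proposition \ref{large} with $(\eta,j)$ in place of $(\ep,k)$. Put $z=x/\ell'$, multiply by $\omega B$, and use $\omega\ell^{-4}\le\mu$. We obtain
\[
f+C\ep B\,w(x/\ell')^N+\mu e^{Cj}G\in\Sigma(Ck).
\]

It remains to remove the factor $B$. We may take $N\ge\max\{2,d\}$. Then $Bw(x/\ell')^N\preceq C\bigl(B+w(x/\ell)^N\bigr)$. The polynomial $y\mapsto(f(\ell y)-f(0))/\omega$ is bounded. So \eqref{dom} gives $B\preceq\pm f/\omega+Cw(x/\ell)^N$, with the sign of $f(0)$. As $\ep/\omega=\eta$ and $w(x/\ell)\preceq w(kx)$, we conclude that
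\[
(1\pm C_2\eta)f+C\ep\,w(kx)^N+\mu e^{Cj}G\in\Sigma(Ck),
\]
with $C_2$ depending only on $d$. Take $c\le\min\{1,1/(2C_2)\}$ and divide by $1\pm C_2\eta\ge1/2$. \qed

\subsection{Proof of Theorem \ref{uniform}(a)}\label{proofupper}
Let $c_1>0$ be small in terms of the constants of \S\ref{prelim}. Put
\[
\ep_1:=c_1\ep,\qquad k:=c_1\sqrt r,\qquad j:=c_1\min\{\sqrt r,\Lambda\},\qquad c:=c_1^5/e .
\]
The hypothesis reads $\mu\le\ep_1k^4e^{c\Phi-1}$.

If $\mu\le\ep_1k^4$, then $k\ge1$ and Proposition \ref{scale}(a) applies with $\ep_1$. Otherwise $c\Phi>1$, and so $j>0$. With $\eta:=\min\{c_1,\ep_1k/j\}$ we then have
\[
j\sqrt\eta=c_1^{3/2}\Phi\ge c\Phi>1,
\]
and Proposition \ref{scale}(b) applies.

In both cases $k\ge1$, and
\[
P:=f+C\ep_1w^N+\lambda'G\in\Sigma(Ck),\qquad\text{where }\lambda':=\mu e^{Cj}.
\]
We have $\lambda'\le\mu e^{Cc_1\Lambda}\le\lambda$, and $\|P\|_1\le C\lambda'\le C\ep_1e^{Ck}$. Since $r=k^2/c_1^2$ and $c_1$ is small, Lemma \ref{trunc} applies, $r\ge N$, and $e^{Ck-r}\le1$. With \eqref{domtheta} we find that $f+C\ep_1\theta_r+\lambda'G$ is s.o.s. As $C\ep_1\le\ep$, this proves \eqref{cert}. \qed

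\subsection{Proof of Theorem \ref{uniform}(b)}\label{prooflower}
In this subsection all constants are absolute, and
\[
E:=250\,\ep\le1,\qquad k:=\sqrt r .
\]
We assume $r\ge4$. This affects only the constants, because \eqref{cert} is preserved when $r$ increases.

For $0<\delta\le1$, let $\Gamma_\delta\subset\C^3$ be the curve
\[
y^2=p_1(t):=(t+\delta)(t-1),\qquad z^2=p_2(t):=(t-\delta)(t+1).
\]
On it, $|y|,|z|\le1+|t|$. Its real points have $|t|\ge1$, but for small $\delta$ its points above $t=0$ are nearly real.

\begin{lemma}\label{curve}
Let $n\le10$, and let $f+\ep\theta_r+\lambda G=\sum h_i^2$ with $h_i\in\R[x]$, $\deg h_i\le r$. Let $\gamma:\C^3\to\C^n$ be a polynomial map with real coefficients such that, on $\Gamma_\delta$,
\[
g\circ\gamma=0,\qquad f\circ\gamma=E(t^2-1/4).
\]

{\rm(a)} If $\gamma$ is affine and $\|\gamma\|_\infty\le\rho(1+|t|)$ on $\Gamma_\delta$, with $0<\rho\le1$, then $\log(1/\delta)\le C(1+\rho k)$.

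{\rm(b)} Let $R\ge3$ and $B\ge0$. If $\|\gamma\|_\infty\le1$ and $\sum|h_i\circ\gamma|^2\le Ee^B$ on $\Gamma_\delta\cap\{|t|\le R\}$, then $\log(1/\delta)\le C(1+B/R)$.
\end{lemma}

\begin{proof}
On $\Gamma_\delta$, write $h_i\circ\gamma=h_{i0}+h_{i1}y+h_{i2}z+h_{i3}yz$ with $h_{il}\in\R[t]$. Put
\[
\sigma:=E^{-1}\sum_i(h_{i1}^2+h_{i2}^2)\in\R[t].
\]
The average of $(h_i\circ\gamma)^2$ over the four points $(t,\pm y,\pm z)$ is
$h_{i0}^2+p_1h_{i1}^2+p_2h_{i2}^2+p_1p_2h_{i3}^2$. The average of $|h_i\circ\gamma|^2$ is the sum of the moduli of these four terms.

At $t=0$ we have $p_1=p_2=-\delta$, and $|\theta_r\circ\gamma|\le10e<28$. So $-\delta E\sigma(0)\le-E/4+28\ep\le-E/8$, that is,
\begin{equation}\label{sig0}
\sigma(0)\ge1/(8\delta).
\end{equation}
For complex $|t|\ge2$ we have $|p_1|,|p_2|\ge|t|^2/4$. Hence
\begin{equation}\label{sig1}
|\sigma(t)|\le\frac{4}{E|t|^2}\max\sum_i|h_i\circ\gamma|^2,
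\end{equation}
the maximum being over the four points above $t$. For real $|t|\ge2$ these points are real, and \eqref{sig1} gives
\begin{equation}\label{sig2}
|\sigma(t)|\le5\max e^{\|\gamma\|_\infty^2}.
\end{equation}

In case (a), $\deg\sigma\le2r$, and \eqref{sig2} gives $|\sigma(t)|\le5e^{4\rho^2t^2}$ for real $|t|\ge2$. Apply Lemma \ref{growth}(a) to $\sigma(t/(2\rho))/5$, with $4\rho$ and $64r$ in place of $\rho$ and $r$. It gives $\sigma(0)\le5e^{C\rho k}$.

In case (b), $|\sigma|\le e^B$ on $|t|\le R$ by \eqref{sig1} and the maximum principle. By \eqref{sig2}, $|\sigma|\le14$ for real $2\le|t|\le R$. Lemma \ref{slit} gives $\sigma(0)\le14e^{6B/R}$.

In both cases we conclude by \eqref{sig0}.
\end{proof}

We now prove Theorem \ref{uniform}(b). Suppose that \eqref{cert} holds for all pairs of size at most $10$ and degree at most $2$ with $f+\mu G\ge0$. Put $K:=\mu/(\ep r^2)$, so that $\lambda k^{-4}=\ep Ke^\Lambda$. We must show that $\log K\le C(1+\Phi)$, and we may assume that $K$ is large. We use one example for each term of $\Phi$. In each, $\sum h_i^2$ denotes the s.o.s. in \eqref{cert}, so that $\deg h_i\le r$.

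\medskip
\emph{First term.} Take $n=9$ and
\[
f=-E,\qquad g_i=x_i^2-\rho^2\quad(i\le9),\qquad g_{10}=\rho(x_1+\dots+x_9).
\]
For $\rho=1$, the polynomial $G$ is coercive and has no real zero. By homogeneity, $G\ge c_0\rho^4$ for all $\rho>0$, with $c_0>0$. Choose $\rho^4=E/(c_0\mu)$. Then $f+\mu G\ge0$, and $k\rho=CK^{-1/4}\le1$.

We have $G\le Ck^{-4}(1+r|x|^2)^2$. So Lemma \ref{growth}(b) applies with $A=C\ep Ke^\Lambda$. By Cauchy's inequalities on the polydisc of radius $1/k$, the vector of the coefficients of $x^\alpha$ in the $h_i$ has norm at most $CA^{1/2}k^{|\alpha|}$. Let $h_i'$ be the part of $h_i$ of degree at most $4$. Then
\[
\sum_ih_i'^{\,2}=-E+\ep\theta_2+\lambda G+\sum_{5\le|\alpha|\le8}b_\alpha x^\alpha,\qquad|b_\alpha|\le CAk^{|\alpha|}.
\]
Apply the form $p\mapsto L(p(\rho x))$, with $L$ as in (F5). It vanishes on $G$ and is at most $23$ on $\theta_2$. Thus $E-23\ep\le CA(k\rho)^5\le C\ep K^{-1/4}e^\Lambda$, and
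\begin{equation}\label{low1}
\log K\le C(1+\Lambda).
\end{equation}

\medskip
\emph{Second term.} Put $\delta:=(2000/K)^{1/2}\le1$. For $1/k\le\rho\le1$ let
\begin{equation}\label{quadrics}
g_1=y^2-(t+\delta\rho)(t-\rho),\qquad g_2=z^2-(t-\delta\rho)(t+\rho).
\end{equation}
In this example and the next, $f$ has the form $E\rho^{-2}(t^2-\rho^2/4-g_3)$. Let us check that $f+\mu G\ge0$ for any such $f$. As $g_3\le\rho^2/4+g_3^2/\rho^2$,
\[
f\ge E\rho^{-2}(t^2-\rho^2/2)-E\rho^{-4}g_3^2 .
\]
The first term is at least $-E/2$, and it is negative only if $|t|\le3\rho/4$. In that case $g_1\ge\delta\rho^2/4$ if $t\ge0$, and $g_2\ge\delta\rho^2/4$ if $t\le0$. Hence $f+8E\delta^{-2}\rho^{-4}G\ge0$. Finally $8E\delta^{-2}\rho^{-4}\le\ep Kk^4=\mu$.

Take $g_3=0$ and $\rho=\max\{1/k,\sqrt E\}$. The size is at most $10$. Lemma \ref{curve}(a), with $\gamma=\rho\,(t,y,z)$, gives
\begin{equation}\label{low2}
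\log K\le C(1+k\sqrt\ep).
\end{equation}

\medskip
\emph{Third term.} It remains to prove that
\begin{equation}\label{low3}
\log K\le C(1+\sqrt{\ep k\Lambda}).
\end{equation}
Let $C_3$ be a large constant. If $\Lambda\le\max\{1,C_3\ep k\}$, then \eqref{low3} follows from \eqref{low1}. If $\ep k^2\le1$ or $\Lambda\ge k$, it follows from \eqref{low2}. So assume that none of these holds.

Take $\rho=1/k$, keep \eqref{quadrics}, and with a fourth variable $u$ let
\[
g_3=t^2-\rho^2u/E,\qquad f=u-E/4 .
\]
Since $\rho^2\le E$, the size is at most $10$. Put
\[
\gamma:=(\rho t,\rho y,\rho z,Et^2),\qquad R:=\sqrt{\Lambda/(kE)} .
\]
Then $C_3/250\le R^2\le k^2/250$, and $1/(kE)\le R^2$. At a real point $x=(t,y,z,u)$,
\[
|f|\le CER^2(1+r|x|^2),\qquad|g|\le Ck^{-2}R^2(1+r|x|^2).
\]
So Lemma \ref{growth}(b) applies with $A=CEKe^\Lambda R^4$. On $\Gamma_\delta\cap\{|t|\le R\}$ we have $\|\gamma\|_\infty\le\max\{2R,\Lambda\}/k\le1$. Hence Lemma \ref{curve}(b) applies with $B=C(\log K+\Lambda+R)$. It gives
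\[
\log K\le C\bigl(1+\Lambda/R+(\log K)/R\bigr),
\]
with $C$ independent of $C_3$. For large $C_3$, the last term is absorbed on the left. As $\Lambda/R=\sqrt{Ek\Lambda}$, this proves \eqref{low3}. \qed

\subsection{Proof of Theorem \ref{fixed}}\label{prooffixed}
\emph{Sufficiency.} Here constants depend on $f$, $g$ and $\kappa$. The supremum of $f_-^\kappa/G$ over the points outside $V$ with $|x|\le R$ is a semi-algebraic function of $R$. By (F2), $f_-^\kappa\le Cw^{N_0}G$ on $\R^n$ for some $N_0$.

Choose an integer $N_1\ge N_0/(\kappa-1)$, and let $f':=f+\frac\ep2\theta_{N_1}$. Where $f'<0$ we have $f_-\ge c\,\ep w^{N_1}$, and so $f_-\le C\ep^{1-\kappa}G$. Thus
\[
f'+\mu G\ge0\quad\text{on }\R^n,\qquad\mu:=C_4\,\ep^{1-\kappa}\ge1 .
\]
The size of $(f',g)$ is bounded independently of $\ep$. By Theorem \ref{uniform}(a), applied to $(f',g)$ and $\ep/2$, the representation \eqref{cert} holds if
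\[
r\ge N_1,\qquad\lambda\ge\mu,\qquad\mu\le c\,\ep r^2e^{c\Phi}.
\]
Let the constant $C$ of the statement be large. In case (a) these conditions hold because $\Phi\ge0$. In case (b) we have $\Lambda\ge\frac12\log\lambda$. Each term of $\Phi$ is then at least $\frac12\sqrt C\log(1/\ep)$, and the conditions hold again.

\medskip
\emph{Necessity.} In the variables $(s,t,y,z;\,s',t',y',z',u,v)$, let $V$ be defined by
\begin{gather*}
y^2=(t+s^3)(t-s),\qquad z^2=(t-s^3)(t+s),\\
y'^2=(t'+s'^3)(t'-s'),\qquad z'^2=(t'-s'^3)(t'+s'),\\
t'^2=s'u,\qquad v^2=u^3,
\end{gather*}
the $g_j$ being the differences of the two sides. Let
\[
f:=(t^2-s^2/4)+(u-s'/4).
\]
On $V$ we have $|t|\ge|s|$, since $|t|<|s|$ would force both $t\le-|s|^3$ and $t\ge|s|^3$. Likewise $|t'|\ge|s'|$. Also $u\ge0$, and $u=t'^2/s'\ge s'$ if $s'>0$. Hence $f\ge0$ on $V$.

Suppose that \eqref{cert} holds with $\ep$ small. As before let $E=250\ep$ and $k=\sqrt r$, and assume $r\ge4$. Evaluate \eqref{cert} at the point with $s=\sqrt E$ and all other coordinates zero. There $f=-E/4$, $\theta_r\le28$ and $G=2E^4$. So $\lambda\ge E^{-3}/16$.

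Next, apply Lemma \ref{curve}(a) with $\delta=E$, $\rho=\sqrt E$ and $\gamma=\sqrt E\,(1,t,y,z;\,0,\dots,0)$. It gives $\log(1/E)\le C(1+\sqrt{Er})$. This is the bound on $r$ in \eqref{necessary}.

Finally, put $\Lambda':=\log\lambda\ge\log(1/E)$ and $R:=\sqrt{\Lambda'/(kE)}$. We must show that $Ek\Lambda'\ge c\log^2(1/E)$. If $\Lambda'\ge k$, this follows from the bound on $r$. If $R<3$, then $Ek\Lambda'\ge\Lambda'^2/9$. Otherwise take $\delta=E^2$ and
\[
\gamma=(0,0,0,0;\ E,\,Et,\,Ey,\,Ez,\,Et^2,\,E^{3/2}t^3).
\]
On $\Gamma_\delta\cap\{|t|\le R\}$ we have $\|\gamma\|_\infty\le ER^2=\Lambda'/k\le1$. Lemma \ref{growth}(b) applies with $A=C\lambda$, and so Lemma \ref{curve}(b) applies with $B=C\Lambda'$. Therefore $\log(1/E)\le C(1+\sqrt{Ek\Lambda'})$, as required. \qed

\section{Appendix}

\subsection{Classical results}
We use the following facts.

\medskip
(F1) If a polynomial $P$ is positive on $\{b_1\ge0,\dots,b_l\ge0\}$, then $SP=1+S'$, where $S$ and $S'$ are sums of products of squares and of the polynomials $b_i$ (Krivine--Stengle). Every closed semi-algebraic set is a finite union of sets of this form. See \cite[Corollary 4.4.3, Theorem 2.7.2]{bcr}.

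(F2) Let $\varphi,\psi$ be continuous semi-algebraic functions on $\R^n$, with $\varphi=0$ on $\psi^{-1}(0)$. Then some power of $\varphi$ is the product of $\psi$ and a continuous function. A semi-algebraic function of one variable is polynomially bounded near $+\infty$. See \cite[\S2.6]{bcr}.

(F3) A polynomial of degree $l$, nonnegative on $[-B,B]$, is a sum of squares multiplied by $1$, $B\pm u$ or $B^2-u^2$, with all terms of degree at most $l$ (Markov--Luk\'acs). A complex polynomial of degree at most $l$, bounded by $1$ on $[-1,1]$, is bounded by $(1+2|t|)^l$ on $\C$ (Bernstein).

(F4) An entire function of one variable of exponential type at most $2\tau$, bounded and nonnegative on $\R$, equals $|h|^2$ on $\R$ for an entire $h$ of type at most $\tau$. A function holomorphic and of type at most $\tau$ in the closed upper or lower half-plane, and bounded by $1$ on $\R$, is bounded there by $e^{\tau|\operatorname{Im}t|}$. See \cite[Theorems 7.5.1 and 6.2.4]{boas}. In particular, a function of the first kind lies in $\Sigma(\tau)$.

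(F5) On the polynomials of degree at most $8$ in $9$ variables there is a linear form $L$ that is nonnegative on squares, satisfies $L(1)=1$, and vanishes on $(x_1+\dots+x_9)^2$ and on all multiples of the $x_i^2-1$. See \cite{grig,laurent}.

\subsection{Auxiliary results}

\begin{lemma}\label{cubic}
If $\deg P\le3$ and $P+|x|^4\ge0$ on $\R^n$, then $P+C|x|^4$ is s.o.s., with $C$ depending only on $n$.
\end{lemma}

\begin{proof}
The cone of s.o.s. polynomials of degree at most $4$ is closed. By duality and density, it suffices to show that $L(P)\ge-CL(|x|^4)$ for every linear form $L$ with $L(1)=1$ that is positive on the nonzero squares of degree at most $4$. We construct a random vector $X$ with the same moments as $L$ up to order $3$, and with $\E|X|^4\le CL(|x|^4)$. This suffices, since then $L(P)=\E P(X)\ge-\E|X|^4$.

Let $b:=L(x)$ and $y:=x-b$. After a dilation and a rotation, $L(|x|^4)=1$ and $L(y_iy_j)=s_i^2\delta_{ij}$. By Cauchy--Schwarz, $|b|\le1$, $0<s_i\le1$ and $L(y_i^2y_j^2)\le L(|y|^4)\le16$. Hence
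\[
|L(y_iy_jy_l)|\le4\min\{s_i,s_j,s_l\}.
\]
Now $24\,\xi_i\xi_j\xi_l=\sum_{\alpha,\beta=\pm1}\alpha\beta(\xi_i+\alpha\xi_j+\beta\xi_l)^3$. So we can write
\[
L(\langle\xi,y\rangle^3)=\sum_{\nu=1}^{4n^3}t_\nu\langle\xi,v_\nu\rangle^3,
\]
where each $v_\nu$ has the form $e_i\pm e_j\pm e_l$, and $|t_\nu|\le\sigma_\nu:=\min\{s_i,s_j,s_l\}$. With $a_\nu:=\sigma_\nu^2/(36n^3)$, the matrix $\operatorname{diag}(s_i^2)-\sum_\nu a_\nu v_\nu v_\nu^T$ is positive semidefinite. Let $Y$ be a centered Gaussian vector with this covariance.

Let $Z_\nu$ be the centered random variable supported on the two roots of $Z^2=(t_\nu/a_\nu)Z+a_\nu$. Its moments of order $2$, $3$ and $4$ are $a_\nu$, $t_\nu$ and $t_\nu^2/a_\nu+a_\nu^2\le C$. Take all these variables independent. Second and third moments of independent centered variables add, so $X:=b+Y+\sum_\nu Z_\nu v_\nu$ has the required properties.
\end{proof}

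The next lemma treats the coefficients as variables, a device from the continuous solutions of Hilbert's 17th problem \cite{dgl}. A version for compact sets is \cite[Lemma 4.1]{zg}.

\begin{lemma}\label{stengle}
Let $P\ge1$ on $\R^n$, with $\deg P\le D$. There is an s.o.s. polynomial $S$ of degree at most $2N$ with $SP\succeq1$ and $S\preceq C\|P\|_1^Nw^N$. Here $C$ and $N$ depend only on $n$ and $D$.
\end{lemma}

\begin{proof}
Let $P(a,x)$ be the general polynomial of degree at most $D$, with coefficient vector $a$. The set of $a$ with $P(a,\cdot)\ge1$ is closed and semi-algebraic. By (F1) it is a finite union of sets $Z=\{b_1(a)\ge0,\dots,b_l(a)\ge0\}$. For each of them, $P>0$ on $Z\times\R^n$, and (F1) gives an identity $SP=1+S'$ in $\R[a,x]$.

For $a\in Z$, both $S(a,\cdot)$ and $S'(a,\cdot)$ are s.o.s. The coefficients of $S(a,\cdot)$ are fixed polynomials in $a$. As $\|P\|_1\ge1$, the bound follows from \eqref{dom}.
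\end{proof}

We end with two estimates from classical potential theory. Their constants are absolute, except for a dependence on $n$ in Lemma \ref{growth}(b).

\begin{lemma}\label{slit}
Let $R>0$ and $\rho,B\ge0$. Let $\Omega$ be the disc $|t|<R$ with the real points $|t|\ge\rho$ removed. Suppose that $\varphi$ is holomorphic on $\Omega$, that $|\varphi|\le e^B$, and that $\limsup|\varphi|\le1$ at the removed points. Then $\log|\varphi(t)|\le3B(\rho+|t|)/R$ on $\Omega$.
\end{lemma}

\begin{proof}
The principal branch of $\sqrt{\rho^2-t^2}$ is holomorphic on $\Omega$. Its real part is at least $|\operatorname{Im}t|$, because
\[
2\bigl(\operatorname{Re}\sqrt{\rho^2-t^2}\bigr)^2=|\rho^2-t^2|+\rho^2-\operatorname{Re}t^2\ge|t|^2-\operatorname{Re}t^2 .
\]
The function $\Psi:=\operatorname{Re}\bigl(t^2/R^2+2\sqrt{\rho^2-t^2}/R\bigr)$ is harmonic on $\Omega$, continuous on the closed disc, and nonnegative at real points. At $t=Re^{\mathrm i\vartheta}$ it is at least $1-2\sin^2\vartheta+2|\sin\vartheta|\ge1$. By the maximum principle, $\log|\varphi|\le B\Psi\le3B(\rho+|t|)/R$.
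\end{proof}

\begin{lemma}\label{growth}
Let $r\ge4$.

{\rm(a)} Let $p\in\C[t]$ have degree at most $r$, and let $0<\rho\le\sqrt r/2$. If $|p(t)|\le e^{t^2}$ for real $|t|\ge\rho$, then $|p(0)|\le e^{C\rho\sqrt r}$.

{\rm(b)} Let $h_i\in\R[x]$ be finitely many polynomials of degree at most $r$, with
$\sum h_i(x)^2\le A(1+r|x|^2)^2e^{|x|^2}$ on $\R^n$. Then
$\sum|h_i(z)|^2\le Ae^{C\sqrt r\|z\|_\infty}$ for all $z\in\C^n$ with $\|z\|_\infty\le1$.
\end{lemma}

\begin{proof}
Suppose that $\deg p\le r$ and $|p(t)|\le(1+rt^2)e^{t^2}$ on $[\sqrt r/2,\sqrt r]$. By Bernstein's inequality (F3), $|p(t)e^{-t^2}|\le e^{Cr}$ on the disc $|t|\le\sqrt r$. Lemma \ref{slit}, applied to $p(t)e^{-t^2}$, now gives (a).

If $|p(t)|\le(1+rt^2)e^{t^2}$ on all of $\R$, apply Lemma \ref{slit} with $\rho=0$ to $p(t)e^{-t^2}(\sqrt r\,t\pm\mathrm i)^{-2}$, with the sign of $\operatorname{Im}t$. It gives $|p(t)|\le e^{C\sqrt r|t|}$ for complex $|t|\le1$.

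For (b), let $h=\sum c_ih_i$ with $\sum|c_i|^2=1$. Then $|h(x)|\le A^{1/2}\prod_l(1+rx_l^2)e^{x_l^2}$ on $\R^n$. Use the preceding estimate in one variable at a time, and maximize over the $c_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{blom} A. Taveira Blomenhofer, S. Gribling, D. Henrion, M. Korda, P. Kumar, V. Magron, L. Slot, L. F. Vargas and J. Vera, \emph{Optimal degree bounds for sum-of-squares representations}, arXiv:2610.24638 (2026).

\bibitem{boas} R. P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{bcr} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{dgl} C. N. Delzell, L. Gonz\'alez-Vega and H. Lombardi, \emph{A continuous and rational solution to Hilbert's 17th problem and several cases of the Positivstellensatz}, in Computational Algebraic Geometry, Progr. Math. 109, Birkh\"auser, 1993, 61--75.

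\bibitem{fp} C. Fefferman and D. H. Phong, \emph{On positivity of pseudo-differential operators}, Proc. Natl. Acad. Sci. USA 75 (1978), 4673--4674.

\bibitem{grig} D. Grigoriev, \emph{Complexity of Positivstellensatz proofs for the knapsack}, Comput. Complexity 10 (2001), 139--154.

\bibitem{kms} I. Klep, V. Magron and M. Sch\"otz, \emph{The effective Lasserre's perturbative Positivstellensatz}, arXiv:2603.13954 (2026).

\bibitem{las} J. B. Lasserre, \emph{S.o.s. approximation of polynomials, nonnegative on a real algebraic set}, arXiv:math/0412400 (2004).

\bibitem{las0} J. B. Lasserre, \emph{A sum of squares approximation of nonnegative polynomials}, SIAM J. Optim. 16 (2006), 751--765.

\bibitem{ln} J. B. Lasserre and T. Netzer, \emph{SOS approximations of nonnegative polynomials via simple high degree perturbations}, Math. Z. 256 (2007), 99--112.

\bibitem{laurent} M. Laurent, \emph{Lower bound for the number of iterations in semidefinite hierarchies for the cut polytope}, Math. Oper. Res. 28 (2003), 871--883.

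\bibitem{stengle} G. Stengle, \emph{Complexity estimates for the Schm\"udgen Positivstellensatz}, J. Complexity 12 (1996), 167--174.

\bibitem{zg} Y. Zhao and T. Gan, \emph{Sharp degree bounds for Putinar certificates in terms of the positivity margin via analytic sums of squares}, arXiv:2610.26976 (2026).

\end{thebibliography}

\end{document}
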